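\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\n{\mathfrak{n}}
\newcommand\p{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\A{\mathcal{A}}
\newcommand\K{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
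\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Painlev\'e systems of arbitrary affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize the Painlev\'e systems attached to any affine Lie algebra, twisted or untwisted, any graded Heisenberg subalgebra, and Lax operators of any degree, with no regularity assumption on the leading term. The Hamiltonians are polynomial, the flows commute modulo the residual gauge symmetry, and the affine Weyl group acts by B\"acklund transformations. Nagoya's systems of type $A_l^{(1)}$ are special cases. The main step is to construct a connection along the irregular times on an induced module, for irregular types that may be ramified and may have several levels.
\end{abstract}

\tableofcontents

\section{Introduction}

By the work of Okamoto \cite{Ok}, the Painlev\'e equations $\mathrm P_{\rm II},\dots,\mathrm P_{\rm VI}$ are Hamiltonian systems on which affine Weyl groups act as B\"acklund transformations. Noumi and Yamada \cite{NY} found higher order systems with the symmetry $W(A_l^{(1)})$. Nagoya \cite{N1} showed that in these systems, and in $\mathrm P_{\rm II}$, the Poisson bracket can be replaced by a commutator without destroying the symmetry. Classically, type $A$ is one case among many. Such systems arise as similarity reductions of the Drinfeld--Sokolov hierarchy of any affine Lie algebra \cite{LWZ}, and non-principal Heisenberg subalgebras give further ones, for instance Sasano's extension of $\mathrm P_{\rm VI}$ \cite{FS}. Does each of them have a quantization with the same symmetry? We show that it does.

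Several cases have been settled since \cite{N1}. Nagoya treated Lax operators of higher degree in type $A$ \cite{N2} and systems of type $C_N^{(1)}$ \cite{N3}; for the Painlev\'e equations themselves see \cite{NaY} and its references. Kuroki \cite{Ku} quantized the birational Weyl group actions of \cite{NY2} for every symmetrizable Cartan matrix. This supplies the symmetry in general, but not the differential equations.

To state our results, let $\g=\n_-\oplus\fh\oplus\n$ be the derived Kac--Moody algebra of an affine Cartan matrix $(a_{ij})_{i,j=0}^l$. It has Chevalley generators $E_i\in\n$, $F_i\in\n_-$, coroots $\alpha_i^\vee$ and central element $K=\sum a_i^\vee\alpha_i^\vee$. Put $\fb_-=\n_-\oplus\fh$ and $g^\vee=\sum a_i^\vee$. Grade $\g$ by giving the $E_i$ arbitrary coprime nonnegative degrees. By \cite[Chapter 8]{Kac},
\[
\g=\bigoplus_{n\in\Z}\g_n\oplus\C K,\qquad \g_n=\dot\g_nz^n,
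\]
\[
[xz^n,yz^{n'}]=[x,y]z^{n+n'}+n\delta_{n,-n'}(x|y)K .
\]
Here the $\dot\g_n$ are the eigenspaces of a finite order automorphism $\sigma$ of a simple Lie algebra $\dot\g$, and the invariant form is suitably scaled. We extend it by $(xz^n|yz^{n'})=\delta_{n,-n'}(x|y)$ and $(K|\g)=0$.

Let $\ft\subset\dot\g$ be any $\sigma$-stable Cartan subalgebra and let $\fs=\bigoplus(\ft\cap\dot\g_n)z^n$. Take any nonzero $\Lambda\in\fs_{<0}$. For a root $\beta$ of $(\dot\g,\ft)$, let $m_\beta$ be the order of the pole of $\beta(\Lambda)$ at $z=0$, with $m_\beta=0$ if $\beta(\Lambda)=0$. The elements of $\fs_{<0}$ with pole orders at most $m_\beta$ form a vector space $V=\bigoplus_{j\ge1}V_j$, where $V_j\subset\fs_{-j}$. Those with pole orders exactly $m_\beta$ form a hyperplane complement $T\subset V$, the space of times. Put $R=\C[T]$, and let $\dd_\xi$ be the derivative in the direction $\xi\in V$. All points of $T$ have the same centralizer $\fl=\bigoplus\fl_n$ in the loop algebra.

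Consider the operators $\cL=kz\partial_z+L$, with $L\in\fb_-/\C K$, that a formal gauge transformation $G\in\exp\n$ brings to the form
\begin{equation}\label{normal}
G^{-1}\cL G=kz\partial_z+\Lambda+A_0+A_1+\cdots,\qquad \Lambda\in T,\quad A_n\in\fl_n .
\end{equation}
The classical Painlev\'e system is
\begin{equation}\label{lax}
\partial_\xi\cL=[B_\xi,\cL],\qquad B_\xi=\tfrac1j\,(G\xi G^{-1})_{\fb_-}\qquad(\xi\in V_j).
\end{equation}
Its parameters $\alpha_0,\dots,\alpha_l$ are the Cartan components of $\cL$, and $k=\sum a_i^\vee\alpha_i$.

In Section \ref{sec:coord} we attach to these data a Weyl algebra
\[
\A_0=R[h]\langle p_1,\dots,p_N,q_1,\dots,q_N\rangle,\qquad [q_a,p_b]=h\delta_{ab},
\]
and a linear map $\n\to\A_0$, $x\mapsto\hat x$, with $[\hat x,\hat y]=h\widehat{[x,y]}$. Modulo $h$, the $\hat x$ are the coefficients $(L|x)$ of the general operator $\cL$. Put $f_i=\hat E_i$ and $\A=\A_0[\alpha_0,\dots,\alpha_l]$, and let $\K$ be the skew field of fractions of $\A$.

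\begin{theorem}\label{main1}
There are Hamiltonians $H_\xi\in\A$, linear in $\xi\in V$, and elements $J_a\in\A$ $(a\in\fl_0)$ with $J_a\equiv(A_0|a)$ modulo $h$, such that the derivations
\[
\partial_\xi=k\,\dd_\xi+\frac1h[H_\xi,\,\cdot\,]
\]
of $\K$ have the following properties.

(1) Modulo $h$ they give the system \eqref{lax}.

(2) We have $[\partial_\xi,\partial_\eta]=h^{-2}[\Omega_{\xi\eta},\,\cdot\,]$, where $\Omega_{\xi\eta}$ is a polynomial in the $J_a$ with coefficients in $R[h,k]$. The $\partial_\xi$ preserve the centralizer of the $J_a$ in $\K$ and commute with each other there. In particular they commute on all of $\K$ if $\fl_0=0$.
\end{theorem}

The condition $\fl_0=0$ holds, for example, if $\fs$ is the principal Heisenberg subalgebra and no $m_\beta$ vanishes. In general, passing to the centralizer is the reduction by the residual gauge symmetry.

\begin{theorem}\label{main2}
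All $f_i$ are nonzero. The formulas $s_i(\alpha_{i'})=\alpha_{i'}-a_{i'i}\alpha_i$ and
\begin{equation}\label{weyl}
s_i(\varphi)=\sum_{n\ge0}\binom{\alpha_i/h}{n}\underbrace{[f_i,\dots[f_i}_{n},\varphi]\dots]\,f_i^{-n}\qquad(\varphi\in\A_0),
\end{equation}
where the sum is finite, define an action of the affine Weyl group of $\g$ on $\K$. This action fixes every $J_a$ and commutes with every $\partial_\xi$.
\end{theorem}

Diagram automorphisms are added in Remark \ref{diagram}. In Section \ref{sec:ex} we recover the equations of \cite{N1}, with their extended affine Weyl group. For odd $l\ge3$ these have a non-regular leading term, so unequal $m_\beta$ occur already there.

The system \eqref{lax} is a monodromy preserving deformation \cite{JMU}, and such deformations have been quantized along another line of work. Simple poles lead to the Knizhnik--Zamolodchikov equations \cite{Re}. Irregular poles of low order are treated in \cite{FMTV,NS,Rem}, and the times induced by changes of the local coordinate in \cite{GMR}. The results closest to ours are those of Fedorov \cite{Fe} and Sun \cite{Sun}. They handle all irregular times at a pole of any order, provided that the pole is unramified and its leading term is regular semisimple. In our notation, $\sigma=1$ and all $m_\beta$ are equal. Their tool is the Wakimoto realization, which needs a Borel subalgebra containing $\fs$, and none exists for a ramified pole. For unramified poles with several levels, modules and connections of Knizhnik--Zamolodchikov type are constructed in \cite{CFRW}. Theorem \ref{conn} below gives the connection along the irregular times with neither restriction. It is weaker than \cite{Fe,Sun} in one respect: its curvature is shown to be a polynomial in the $J_a$, hence a scalar if $\fl_0=0$, but we do not prove that it vanishes.

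Some ingredients are borrowed. Letting endomorphisms of an induced module act on coinvariants is the method of \cite{Fe}, where the idea is credited to Etingof. Our inducing subalgebra is modelled on Yu's groups \cite{Yu}, and our filtration is a multilevel version of one used in \cite{Fe,Sun}. Formula \eqref{weyl} is Kuroki's conjugation by $f_i^{\alpha_i/h}$. What replaces the Wakimoto realization is Proposition \ref{key}. The filtration leaves room for only one quantum correction to the deformation equation, and the familiar half-density shift cancels it.

Section \ref{secqp} constructs the Hamiltonians and the canonical coordinates, and then proves the symmetry and the Lax representation. Section \ref{sec:ex} contains examples. The Appendix computes a trace needed for Proposition \ref{key}.

\section{Quantum Painlev\'e systems of affine type}\label{secqp}

From now on $\Lambda$ is the general point of $T$, so that $\chi=(\Lambda|\,\cdot\,)$ is a linear map $\g\to R$. Put $m=\max m_\beta$. Gauge transformations are formal series in $z$, and we use the same letter for a subspace of $\g$ and its completion in positive degrees.

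Let $\dot\g^r$ be the sum of the root spaces with $m_\beta=r$, together with $\ft$ if $r=0$. It is $\sigma$-stable. Put $\g^r_n=(\dot\g^r\cap\dot\g_n)z^n$ and $\g^r=\bigoplus_n\g^r_n$, so that $\g^0=\fl$. We have $m_{-\beta}=m_\beta$ and $m_{\beta+\gamma}\le\max(m_\beta,m_\gamma)$, with equality if $m_\beta\ne m_\gamma$. Hence
\begin{equation}\label{lev1}
[\g^r,\g^r]\subset\C K\oplus\bigoplus_{r''\le r}\g^{r''},\qquad [\g^r,\g^{r'}]\subset\g^r\quad(r>r').
\end{equation}
Since $\chi([x,y])=([\Lambda,x]|y)$,
\begin{equation}\label{lev2}
\chi([\g^r_n,\g^{r'}_{n'}])=0\quad\text{unless } r=r' \text{ and } 0<n+n'\le r .
\end{equation}
For $r>0$ the pairing $\chi([\,\cdot\,,\cdot\,])$ of $\g^r_n$ with $\g^r_{r-n}$ is perfect over $R$, because the coefficient of $z^{-r}$ in $\ad\Lambda$ is invertible on $\dot\g^r$.

Let $r>0$ be even. Each $\sigma$-orbit $O$ of roots contributes at most a line to $\g^r_{r/2}$, and this line pairs only with that of $-O$. The pairing is alternating and nondegenerate, so $O\ne-O$ for the orbits that contribute. Choosing one orbit from each pair, we obtain a decomposition $\g^r_{r/2}=\fa^r_+\oplus\fa^r_-$ into isotropic subspaces that do not depend on the point of $T$. Define
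\[
\p=\bigoplus_{n>r/2}\g^r_n\oplus\bigoplus_r\fa^r_+,\qquad
\fc=\C K\oplus\g^0_0\oplus\bigoplus_{n<r/2}\g^r_n\oplus\bigoplus_r\fa^r_- .
\]
Then $\g=\p\oplus\fc$, $\g_{>m}\subset\p\subset\g_{>0}$ and $\chi(\fc)=0$. Let $\Pi$ be the projection to $\p$, and $\Pi'=1-\Pi$. Fix bases of $\p$ and $\fc$ adapted to these sums. The basis of $\fc$ is written $\{c_a\}$ and contains $K$.

For an integer $j\ge1$ we assign \emph{weights} by
\[
\wt\g^r_n=\frac{\max(r,j)+j}{2}-n,\qquad \wt K=\wt h=j,\qquad \wt R=0 .
\]
The weight of a sum is the largest weight of its terms.

\begin{lemma}\label{weights}
(1) $\p$ is a subalgebra, and $\chi([\p,\p])=0$.

(2) $\wt[x,y]\le\wt x+\wt y-j$, and $\chi([x,y])\ne0$ implies $\wt x+\wt y\ge j$.

(3) Basis vectors of $\fc$ have weight at least $j/2$, and at least $j$ if their degree is $0$. Basis vectors of $\p$ have weight less than $j$.
\end{lemma}

\begin{proof}
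Let $x\in\g^r_n$ and $y\in\g^{r'}_{n'}$. If both lie in $\p$, then $n+n'>\max(r,r')/2$, so $[x,y]\in\p$ by \eqref{lev1}. By \eqref{lev2}, $\chi([x,y])$ can then be nonzero only if $x,y\in\fa_+^r$, which is isotropic. This proves (1). Write $\bar r=\max(r,j)$. For a component of $[x,y]$ in $\g^{r''}$, the first inequality in (2) reads $\bar r''+j\le\bar r+\bar r'$, which follows from $\bar r''\le\max(\bar r,\bar r')$. Here $K$ counts as an element of $\g^0_0$. The second inequality follows from \eqref{lev2}, and (3) from the definitions.
\end{proof}

\subsection{Hamiltonian}

We identify a linear form $\ell$ on $\g$ that vanishes in high degrees with the operator $\ell(K)z\partial_z+L$, where $(L|x)=\ell(x)$ for $x\in\g_n$. Then $\ell\circ\Ad G$ is the gauge transform by $G$, as in \eqref{normal}. Let $X$ be the space over $T$ of those $\ell$ with $\ell|_\p=\chi$. Its coordinate ring is $R\otimes S(\fc)$. The group $P=\exp\p$ acts on $X$, and $y\in\p$ acts on functions by
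\[
\delta_y=\sum_a\bigl(\Pi'[y,c_a]+\chi([y,c_a])\bigr)\,\partial_a,\qquad \partial_a=\partial/\partial c_a .
\]
The classical Hamiltonians come from the usual formal block diagonalization. We need it together with a bound on weights.

\begin{lemma}\label{classical}
Fix $j\ge1$, and put $\fl'=\bigoplus_{r<j}\g^r$ and $\fm=\bigoplus_{r\ge j}\g^r$.

(1) For each $\ell\in X$ there is a unique $Y=Y^{(j)}(\ell)\in\p\cap\fm$ with $\ell(e^{\ad Y}\fm)=0$. For $c\in\fc$, the function $\ell(e^{\ad Y}c)$ lies in $R\otimes S(\fc)$ and has weight at most $\wt c$.

(2) For $\xi\in V_j$, the function $\varphi_\xi=\frac1j\ell(e^{\ad Y}\xi)$ has weight at most $2j$, and
\[
\delta_y\varphi_\xi=(\xi|y)K\quad(y\in\p),\qquad d\varphi_\xi\equiv\tfrac1j e^{\ad Y}\xi\pmod\p .
\]

(3) Let $j=1$. The functions $\psi_a=\ell(e^{\ad Y}a)$, $a\in\fl_0$, are $P$-invariant and have weight at most $1$. Every invariant of weight at most $n$ is a polynomial over $R$ of degree at most $n$ in $K$ and the $\psi_a$.
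\end{lemma}

\begin{proof}
(1) Let $Y_\nu$ be the part of $Y$ of weight $j-\nu$. Only $\nu\ge j/2$ occurs. The form $\chi([\,\cdot\,,\cdot\,])$ pairs the part of $\p\cap\fm$ of weight $j-\nu$ perfectly with the part of $\fc\cap\fm$ of weight $\nu$, and both are finite dimensional. For a basis vector $c$ of $\fc$, expand $\ell(e^{\ad Y}c)$ into terms $\ell([Y_{\nu_1},\dots[Y_{\nu_e},c]\dots])/e!$, and write $\ell=\ell\circ\Pi'+\chi$. By Lemma \ref{weights}, such a term vanishes unless $\sum\nu_i\le\wt c$. It is multilinear in the $Y_{\nu_i}$, with coefficients of weight at most $\wt c-\sum\nu_i$. If $\wt c=\nu$, the only term containing $Y_\nu$ is $\chi([Y_\nu,c])$.

The equations $\ell(e^{\ad Y}c)=0$ for $c\in\fc\cap\fm$ therefore determine the $Y_\nu$ recursively, as polynomials of weight at most $\nu$. The equations for $\p\cap\fm$ hold automatically, since $P$ preserves $X$. The same expansion gives the last assertion.

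(2) We have $\wt\xi=2j$. By induction on the degree, every element of $P$ is uniquely a product of an element of $\exp(\p\cap\fm)$ and an element of $\exp(\p\cap\fl')$. For $G\in P$, write $G^{-1}e^Y=e^{Y'}e^Z$ accordingly. Then
\begin{equation}\label{equiv}
(\ell\circ\Ad G)\circ e^{\ad Y'}=\ell\circ e^{\ad Y}\circ e^{-\ad Z}.
\end{equation}
As $\ad Z$ preserves $\fm$, this shows that $Y'=Y^{(j)}(\ell\circ\Ad G)$. The roots with $m_\beta<j$ vanish on $\xi$, so $[Z,\xi]=j(\xi|Z)K$. The form $(\xi|\,\cdot\,)=\dd_\xi\chi$ is a character of $\p$ and vanishes on $\fm$. Hence $(\xi|Z)=-(\xi|\log G)$, and
\[
\varphi_\xi(\ell\circ\Ad G)=\varphi_\xi(\ell)+(\xi|\log G)\,\ell(K).
\]
This gives the first formula.

For the second, vary $\ell$ over a fixed point of $T$, and let $Z'\in\p$ be $e^{-Y}$ times the variation of $e^Y$. The variation of $Y$ contributes $\frac1j\ell(e^{\ad Y}[Z',\xi])$ to that of $\varphi_\xi$. Since $(\xi|\,\cdot\,)$ is a character vanishing on $\fm$, we have $(\xi|Z')=0$. So $[Z',\xi]\in\fm$, and the contribution is zero.

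(3) Now $\fl'=\fl$. Invariance follows from \eqref{equiv}, because $e^{-\ad Z}a-a$ lies in $[\fl_{>0},\fl_{\ge0}]$, where $\chi$ vanishes. The transformation $e^Y$ brings $\ell$ to the form \eqref{normal} with $k=\ell(K)$. If $nk+\ad A_0$ is invertible on $\fl_n$ for every $n\ge1$, then $\exp\fl_{>0}$ removes $A_1,A_2,\dots$ in turn. Such $\ell$ are Zariski dense. So an invariant is determined by its restriction to the slice $kz\partial_z+\Lambda+\fl_0$. On this slice $\psi_a=a$, and the coordinates $K$ and $a$ have weight $1$.
\end{proof}

Let $U$ be the $R[h]$-algebra generated by $\g$ with the relations $xy-yx=h[x,y]$. We extend $\ad x$ to $U$ as a derivation, and put $k=K+g^\vee h\in U$. Consider the left module
\[
M=U\Big/\sum_{y\in\p}U\,(y-\chi(y)),
\]
with generator $v$. Let $\sym$ denote symmetrization. By the PBW theorem, $\varphi\mapsto\langle\varphi\rangle:=\sym(\varphi)v$ identifies $R[h]\otimes S(\fc)$ with $M$, so weights are defined on $M$. For $\tilde x=x-\chi(x)$ we have
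\[
\tilde x\tilde y-\tilde y\tilde x=h\bigl(\widetilde{[x,y]}+\chi([x,y])\bigr).
\]
By Lemma \ref{weights}(2), reordering such factors never raises the weight. Induction on the number of factors gives
\begin{equation}\label{filt}
\wt(\tilde y_1\cdots\tilde y_nv)\le\wt y_1+\dots+\wt y_n .
\end{equation}

By Lemma \ref{trace} in the Appendix, there is a linear form $\rho$ on $\g$, vanishing on $\g_n$ for $n\neq0$, such that
\begin{equation}\label{rho}
\tr\bigl([\Pi,\ad x]\ad y\bigr)=2\rho([x,y]),\qquad \rho(K)=g^\vee .
\end{equation}
Let $\tau$ be the automorphism $c\mapsto c+h\rho(c)$ of $R[h]\otimes S(\fc)$. It does not raise weights, by Lemma \ref{weights}(3).

\begin{prop}\label{key}
Let $\varphi\in R\otimes S(\fc)$ have weight at most $2j$. Suppose that $\delta_y\varphi=\mu(y)K$ for all $y\in\p$, where $\mu\in\p^*$. Then
\[
(y-\chi(y))\langle\tau\varphi\rangle=hk\,\mu(y)\,v\qquad(y\in\p).
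\]
\end{prop}

\begin{proof}
Let $x,y\in\p$ and $\psi\in R[h]\otimes S(\fc)$, and let $\{\,,\}$ be the Poisson bracket of $S(\g)$. We have
\[
\sym(\tilde x\psi)=\sym(\psi)\tilde x+\tfrac h2\sym\{x,\psi\}+O(h^2),
\]
and hence $\sym(\tilde x\psi)v=\frac h2\langle\delta_x\psi\rangle+O(h^2)$. Since symmetrization commutes with $\ad y$, we also have $\tilde y\langle\psi\rangle=h\sym(\{y,\psi\})v$. Put $y_a=\Pi[y,c_a]$, which is zero for almost all $a$. Then $\{y,\psi\}=\delta_y\psi+\sum_a\tilde y_a\,\partial_a\psi$, so
\begin{equation}\label{expand}
\tilde y\langle\psi\rangle=h\langle\delta_y\psi\rangle+\frac{h^2}2\Bigl\langle\sum_a\delta_{y_a}\partial_a\psi\Bigr\rangle+O(h^3).
\end{equation}

Let $c_a^*$ be the dual basis, extended by zero on $\p$. If $c_a=K$, then $y_a=0$. If $c_a\ne K$, applying $\partial_a$ to $\delta_x\varphi=\mu(x)K$ gives $\delta_x\partial_a\varphi=\sum_bc_a^*([c_b,x])\,\partial_b\varphi$. Since $\ad y$ preserves $\p$, we have $[\Pi,\ad y]=\Pi(\ad y)\Pi'$. Therefore, by \eqref{rho},
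\[
\sum_a\delta_{y_a}\partial_a\varphi
=\sum_b\tr\bigl(\Pi'(\ad c_b)\Pi(\ad y)\Pi'\bigr)\partial_b\varphi
=2\sum_b\rho([y,c_b])\,\partial_b\varphi .
\]
On the other hand $\rho(\p)=0$, so
\[
\delta_y(\tau\varphi)=\tau(\delta_y\varphi)-h\sum_b\rho([y,c_b])\,\tau(\partial_b\varphi).
\]
Take $\psi=\tau\varphi$ in \eqref{expand}. The two sums over $b$ cancel modulo $h^3$, and $\tau K=k$. Thus
\[
\tilde y\langle\tau\varphi\rangle-hk\,\mu(y)v\in h^3M .
\]
By \eqref{filt} and $\wt y<j$, this element has weight less than $3j$. Every nonzero element of $h^3M$ has weight at least $3j$, since the $c_a$ have positive weights. So the element is zero.
\end{proof}

For $\xi\in V_j$ put $D_\xi=\sym(\tau\varphi_\xi)\in U$, and extend linearly to $V$.

\begin{theorem}\label{conn}
(1) There is an operator $\nabla_\xi$ on $M$ that commutes with $\g$ and $h$ and satisfies
\[
\nabla_\xi v=D_\xi v,\qquad [\nabla_\xi,\phi]=hk\,\dd_\xi\phi\quad(\phi\in R).
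\]

(2) For $a\in\fl_0$ there is $J_a\in\End_UM$ with $J_av=\langle\tau\psi_a\rangle$. The $J_a$ generate $\End_UM$ as an algebra over $R[h,k]$.

(3) The commutators $[\nabla_\xi,\nabla_\eta]$ and $[\nabla_\xi,J_a]$ lie in $\End_UM$.
\end{theorem}

\begin{proof}
(1) Define a map $U\to M$ by $w\mapsto hk\,\dd_\xi(w)v+wD_\xi v$, where $\dd_\xi$ acts on the coefficients. It sends $w\tilde y$, for $y\in\p$, to $w\bigl(\tilde yD_\xi v-hk(\xi|y)v\bigr)$. This is zero by Lemma \ref{classical}(2) and Proposition \ref{key}. So the map descends to $M$, and it has the stated properties.

(2) Take $j=1$. Proposition \ref{key} with $\mu=0$ shows that $J_a$ exists. Let $e\in\End_UM$ with $\wt(ev)\le n$. By \eqref{expand}, $ev$ reduces modulo $h$ to a $P$-invariant function. By Lemma \ref{classical}(3) there is a polynomial $e_1$ of degree at most $n$ in $k$ and the $J_a$ such that $(e-e_1)v\in hM$. Since $M$ has no $h$-torsion, $e-e_1=he_2$ with $e_2\in\End_UM$, and $\wt(e_2v)\le n-1$ by \eqref{filt}. Induction on $n$ finishes the proof.

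(3) These commutators commute with $\g$, $h$ and $R$.
\end{proof}

\begin{rem}
Two operators that commute with $\g$ and $h$ and have the same commutators with $R$ differ by an element of $\End_UM$. So $\nabla_\xi$ is unique up to a polynomial in the $J_a$. Because it commutes with $\g$, it acts on the coinvariants of $M$ paired with any other $\g$-module. Below we need only Verma modules.
\end{rem}

\subsection{Quantum canonical coordinates and Heisenberg equations}\label{sec:coord}

For a subalgebra of $\g$, we write $U(\,\cdot\,)$ for the $R[h]$-subalgebra of $U$ that it generates. Put $M_+=U(\n)v$. The ideal $\g_{>m}$ of $\n$ acts on $M_+$ by zero.

Let $\n^{\ge e}$ be the sum of the root spaces of $\g$ of height at least $e\geq1$, and let $N=\dim\n/\p$. By descending induction on $e$, choose $x_1,\dots,x_N\in\n$, each homogeneous for the height, such that for every $e$ those lying in $\n^{\ge e}$ span a complement of $\p\cap\n^{\ge e}$ in $\n^{\ge e}$. Symmetrization in the $x_a$ identifies $M_+$ with $R[h][p_1,\dots,p_N]$. The algebra $\A_0$ acts faithfully on this space, with $q_a=h\,\partial/\partial p_a$.

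Let $u=\sum u_ax_a$, with formal variables $u_a$. An $R[h]$-linear operator on $M_+$ is determined by its value on the generating series
\[
\Phi=e^{u/h}v=\exp\Bigl(\sum u_ap_a/h\Bigr).
\]
We have $q_a\Phi=u_a\Phi$ and $p_a\Phi=h\,\partial\Phi/\partial u_a$. Hence
\begin{equation}\label{frame}
\frac{e^{\ad u}-1}{\ad u}(x_a)\,\Phi=p_a\Phi,\qquad (e^{\ad u}y)\,\Phi=\chi(y)\Phi\quad(y\in\p).
\end{equation}
Modulo $\g_{>m}$, the elements acting on the left are obtained from the $x_a$ and $\p$ by a transformation that is unipotent for the height filtration. Expanding $x\in\n$ in terms of them, we see that $x$ acts on $M_+$ as
\[
\hat x=\sum_ap_a\theta_a(q)+\theta_0(q)\in\A_0 .
\]
Here the $\theta$'s are polynomials, and $\deg\theta_a<\hgt x_a$ for $a\ge1$ if we set $\deg q_b=\hgt x_b$. Take $e$ large, and set $\deg p_a=e-\hgt x_a$ and $\deg h=e$. Then $\frac1h[\hat x,\,\cdot\,]$ lowers the degree. So $[\hat x,\,\cdot\,]$ is locally nilpotent on $\A_0$.

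Let $\varpi:M\to\bar M=M/\n_-M$ be the quotient map. By the PBW theorem,
\[
\bar M=M_+[\alpha_0,\dots,\alpha_l],\qquad\text{where }\alpha_i\text{ acts as }\alpha_i^\vee+h .
\]
Thus $K+g^\vee h$ acts as $\sum a_i^\vee\alpha_i$, and our two uses of $k$ agree. Let $\lambda$ be the $R[h]$-algebra homomorphism on $U(\fb_-)$ with $\lambda(\n_-)=0$ and $\lambda(\alpha_i^\vee)=\alpha_i-h$. For a finite sum $Z=\sum\omega(u)\,b_-b_+$, with polynomials $\omega$, $b_-\in U(\fb_-)$ and $b_+\in U(\n)$, we have
\begin{equation}\label{op}
\varpi(Z\Phi)=\op(Z)\Phi,\qquad \op(Z):=\sum\lambda(b_-)\,\hat b_+\,\omega(q)\in\A .
\end{equation}

For any $D\in U$, the series $D'=e^{\ad u}D$ is a polynomial in $u$ modulo $U\g_{>m}$. Indeed, $\ad u$ raises the height, and heights in $U/U\g_{>m}$ are bounded above in each PBW degree. We have $e^{u/h}Dv=D'\Phi$. The operators $\nabla_\xi$ and $J_a$ descend to $\bar M$ and commute with the $\alpha_i$. It follows that $J_a$ acts by an element of $\A$, which we denote by the same letter, and that
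\begin{equation}\label{ham}
\nabla_\xi=hk\,\dd_\xi+H_\xi\ \text{ on }\bar M,\qquad H_\xi:=\op(D_\xi')\in\A .
\end{equation}
This defines the Hamiltonians. The quantum Painlev\'e system consists of the Heisenberg equations
\[
\partial_\xi q_a=\frac1h[H_\xi,q_a],\qquad \partial_\xi p_a=\frac1h[H_\xi,p_a],\qquad \partial_\xi\Lambda=k\xi .
\]

\begin{proof}[Proof of Theorem \ref{main1}(2)]
On $\A$ we have $\partial_\xi=\frac1h[\nabla_\xi,\,\cdot\,]$. By Theorem \ref{conn}, both $\Omega_{\xi\eta}=[\nabla_\xi,\nabla_\eta]$ and $h\,\partial_\xi J_a$ are polynomials in the $J_a$ over $R[h,k]$. The formula for $[\partial_\xi,\partial_\eta]$ holds on $\A$, and hence on $\K$. If $\varphi$ commutes with all $J_a$, then $[\partial_\xi\varphi,J_a]=-[\varphi,\partial_\xi J_a]=0$ and $[\Omega_{\xi\eta},\varphi]=0$.
\end{proof}

\subsection{Affine Weyl group symmetry}

For $n\in\Z^{l+1}$ put $(s_in)_{i'}=n_{i'}-a_{i'i}n_i$. For an operator $Q$ on $\bar M$ commuting with the $\alpha_i$, let $Q(n)$ be its specialization at $\alpha_i=n_ih$. The symmetry comes from the singular vectors of Verma modules.

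\begin{prop}\label{inter}
Let $Q$ be $\nabla_\xi$ or $J_a$. If $n_i\ge0$, then $Q(n)f_i^{n_i}=f_i^{n_i}Q(s_in)$.
\end{prop}

\begin{proof}
We may invert $h$. Then $Q(n)$ is the operator induced by $Q$ on $M/I_n=M_+$, where
\[
I_n=\sum_{i'}F_{i'}M+\sum_{i'}(\alpha_{i'}-n_{i'}h)M .
\]
The element $E_i^{n_i}$ commutes with $F_{i'}$ for $i'\ne i$, and
\begin{align*}
E_i^{n_i}F_i&=F_iE_i^{n_i}+n_ih\,(\alpha_i-n_ih)E_i^{n_i-1},\\
E_i^{n_i}\bigl(\alpha_{i'}-(s_in)_{i'}h\bigr)&=(\alpha_{i'}-n_{i'}h)E_i^{n_i}.
\end{align*}
So $E_i^{n_i}$ maps $I_{s_in}$ into $I_n$. The induced map on $M_+$ is $f_i^{n_i}$, and $E_i^{n_i}$ commutes with $Q$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $f_i=0$. Then the ideal of $\n$ generated by $E_i$ kills $v$, so it lies in $\p$ and is orthogonal to $\Lambda$. Hence $\Lambda$ lies in the subalgebra generated by the $F_{i'}$ with $i'\ne i$. These generators belong to a subdiagram of finite type, so $\ad\Lambda$ is locally nilpotent. This is impossible, because $\ad\Lambda$ is injective on $\g^m$.

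Let $\K_0$ be the skew field of fractions of $\A_0$. Let $\mathcal F$ be the ring of functions $\Z^{l+1}\to\K_0$, modulo those supported on a proper algebraic subset. Evaluation at $\alpha=nh$ sends nonzero elements of $\A$ to units of $\mathcal F$, and so embeds $\K$ in $\mathcal F$. Define involutive automorphisms of $\mathcal F$ by
\[
(s_i\varphi)(n)=f_i^{n_i}\,\varphi(s_in)\,f_i^{-n_i}.
\]
As $[f_i,\,\cdot\,]$ is locally nilpotent, $s_i$ is given on $\A_0$ by \eqref{weyl}. It acts on the $\alpha$'s as stated. Therefore it preserves $\K$.

We use the Verma relations (see \cite[39.3.7]{Lu} and \cite{Ku}): for a reduced word $s_{i_1}\cdots s_{i_e}$ and $n\in\Z_{\ge0}^{l+1}$, the product $E_{i_1}^{\nu_1}\cdots E_{i_e}^{\nu_e}$, with $\nu_b=(s_{i_{b-1}}\cdots s_{i_1}n)_{i_b}$, depends only on $n$ and the element of the Weyl group. Hence the two sides of a braid relation, applied to $\varphi\in\K$, agree at the general points of $\Z_{\ge0}^{l+1}$. This set is Zariski dense, so they agree in $\K$.

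The derivation $\partial_\xi$ extends to $\mathcal F$, acting at the point $n$ by $\frac1h[\nabla_\xi(n),\,\cdot\,]$. Proposition \ref{inter}, applied to $n$ or to $s_in$ according to the sign of $n_i$, shows that conjugation by $f_i^{n_i}$ carries this derivation at $s_in$ to the one at $n$. It also carries $J_a(s_in)$ to $J_a(n)$. So $s_i\partial_\xi=\partial_\xi s_i$ and $s_iJ_a=J_a$.
\end{proof}

\begin{rem}\label{diagram}
Let $\pi$ be a diagram automorphism that preserves the gradation, $\p$ and $\fc$, and fixes $\fs$ pointwise. Choose the span of the $x_a$ to be $\pi$-stable. Every step above is then $\pi$-equivariant. So $\pi$ acts on $\K$, with $\pi f_i=f_{\pi(i)}$, $\pi\alpha_i=\alpha_{\pi(i)}$ and $\pi s_i=s_{\pi(i)}\pi$, and it commutes with every $\partial_\xi$.
\end{rem}

\subsection{Lax representation}

\begin{prop}\label{qlax}
Write $D'_\xi=\sum\omega(u)\,b_-b_+$ as in \eqref{op}. Then
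\begin{equation}\label{qlaxf}
\partial_\xi\hat x=\op\Bigl(\sum\omega(u)\,(\ad x)(b_-)\,b_+\Bigr)\qquad(x\in\n).
\end{equation}
\end{prop}

\begin{proof}
Since $\nabla_\xi$ commutes with $x$ on $M$,
\[
\nabla_\xi\hat x\,\Phi=\varpi(xD'_\xi\Phi)=\sum\omega(u)\,\varpi(xb_-b_+\Phi).
\]
On the other hand,
\[
\hat x\,\nabla_\xi\Phi=\sum\omega(u)\lambda(b_-)\,\hat x\hat b_+\Phi=\sum\omega(u)\,\varpi(b_-xb_+\Phi).
\]
Subtract and divide by $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
We work modulo $h$. Define a linear form $\ell_0$ by $\ell_0(x)=\hat x$ for $x\in\n$, $\ell_0(\alpha_i^\vee)=\alpha_i$ and $\ell_0(\n_-)=0$. The corresponding operator is $\cL=kz\partial_z+L$ with $L\in\fb_-/\C K$. By \eqref{op}, $\op(Z)$ is the value of $Z$ at $\ell_0$ and $u=q$, where $q=\sum q_ax_a$.

By \eqref{frame}, $\ell=\ell_0\circ e^{\ad q}$ lies in $X$. So $G=e^qe^{Y^{(1)}(\ell)}$ satisfies \eqref{normal}, and $J_a=\psi_a(\ell)=(A_0|a)$. Conversely, every $G\in\exp\n$ lies in a coset $e^qP$. Hence every operator satisfying \eqref{normal} arises in this way, with the $p_a$ determined by \eqref{frame}.

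Let $\xi\in V_j$. Formula \eqref{qlaxf} becomes $\partial_\xi\ell_0(x)=\ell_0([x,B])$ for $x\in\n$, where $B$ is the $\fb_-$-component of the differential of $D'_\xi$ at $\ell_0$. That differential is $e^{\ad q}d\varphi_\xi(\ell)$. As $e^{\ad q}\p\subset\n$, Lemma \ref{classical}(2) gives
\[
B=\tfrac1j\bigl(e^{\ad q}e^{\ad Y^{(j)}}\xi\bigr)_{\fb_-}.
\]
By the uniqueness in Lemma \ref{classical}(1), $e^{Y^{(1)}}=e^{Y^{(j)}}e^Z$ with $Z\in\p\cap\fl'$, and $e^Z$ fixes $\xi$ modulo $K$. Thus $B\equiv B_\xi$ modulo $K$. The equation $\partial_\xi\ell_0(x)=\ell_0([x,B_\xi])$ also holds for $x\in\fb_-$, where both sides vanish. Finally $\ell_0([x,B_\xi])=([B_\xi,\cL]|x)$ for $x\in\g_n$, which gives \eqref{lax}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Type $A_l^{(1)}$}

Let $\dot\g=\mathfrak{sl}_{l+1}$, with $(x|y)=\tr(xy)/(l+1)$, $E_i=e_{i,i+1}z$ and $F_i=e_{i+1,i}z^{-1}$. Indices are read modulo $l+1$. Let $\ft$ consist of the traceless circulant matrices, and put $\Gamma=\sum E_i$. Take
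\[
\Lambda=(l+1)\Gamma^{-m}+t\,\Gamma^{-1},\qquad \xi=\Gamma^{-1},
\]
with $m=3$ for $l=1$ and $m=2$ for $l\ge2$. We have frozen the leading coefficient, which $\partial_\xi$ does not move. For odd $l\ge3$ some $m_\beta$ equal $1$, and $t$ is invertible.

The algebra $\g_m$ acts on $M_+$ by the scalars $\chi$. For $l\ge2$ it follows that $\A$ is generated over $R[h,\alpha]$ by the $f_i$, with
\[
[f_i,f_{i+1}]=h,\qquad [f_i,f_{i'}]=0\quad(i'\ne i\pm1),\qquad \sum f_i=t .
\]
For odd $l\geq3$ we also have $\sum(-1)^if_i=0$, the normalization used for the Lax representation in \cite{N1}. For $l=1$, let $f_2$ be the image of $\frac12(e_{11}-e_{22})z^2$. Then
\[
[f_1,f_0]=2hf_2,\qquad [f_0,f_2]=[f_2,f_1]=h,\qquad f_0+f_1+f_2^2=t .
\]
In both cases \eqref{weyl} is the action of \cite{N1}. The rotation $\pi$ is conjugation by $\Gamma^{-1}$, which acts on each root space of $\ft$ by a scalar. So Remark \ref{diagram} applies to it.

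By \cite[Theorems 1.1 and 1.2]{N1}, the following formulas define a derivation $\partial$ that kills $h$ and the $\alpha_i$ and commutes with the $s_i$. For $l=1$,
\[
\partial f_0=f_0f_2+f_2f_0+\alpha_0,\qquad \partial f_1=-f_1f_2-f_2f_1+\alpha_1,\qquad \partial f_2=f_1-f_0 .
\]
For $l=2n$,
\[
\partial f_i=\sum_{r=1}^n\bigl(f_if_{i+2r-1}-f_{i+2r}f_i\bigr)+\alpha_i .
\]
For $l=2n+1\ge3$,
\begin{align*}
\partial f_i={}&\sum_{1\le r\le s\le n}\bigl(f_if_{i+2r-1}f_{i+2s}-f_{i+2r}f_{i+2s+1}f_i\bigr)\\
&+\Bigl(\frac k2-\sum_{r=1}^n\alpha_{i+2r}\Bigr)f_i+\alpha_i\sum_{r=1}^nf_{i+2r}.
\end{align*}
Put $\epsilon=2/t$ in the last case and $\epsilon=1$ in the others.

\begin{prop}
$\partial_\xi=\epsilon\,\partial$.
\end{prop}

\begin{proof}
The derivation $\delta=\partial_\xi-\epsilon\partial$ kills $t$, $h$ and the $\alpha_i$, and commutes with the $s_i$. Modulo $h$ we have $B_\xi=\Gamma^{-1}+\mathrm{diag}(w_i)$, and \eqref{lax} gives $\partial_\xi f_i=\alpha_i+(w_{i+1}-w_i)f_i$. It also gives $f_i-f_{i+1}=w_i-w_{i+2}$ for $l\ge2$, and $w_1-w_2=2f_2$ for $l=1$. Eliminating the $w_i$, as is done in \cite[Section 2.4]{N1}, yields the classical limit of $\epsilon\partial$. So $\delta f_i\in h\A$.

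For $j=1$, the vectors of negative degree have weight at least $2$, and those of $\fh$ have weight at least $1$. Hence $D_\xi$ is the sum of an element of $R\otimes\g_{-1}$, an element of $R\otimes S^2\fh$ and an element of $U(\n)+\fh\,U(\n)$. The same is true of $D'_\xi$, with the first two summands unchanged. By \eqref{qlaxf},
\[
\partial_\xi f_i\in\lambda_i'+\lambda_i''f_i+\A_0\qquad(0\le i\le l),
\]
where $\lambda_i'$ and $\lambda_i''$ are linear forms in the $\alpha$'s with coefficients in $R$. The element $\epsilon\partial f_i$ has the same shape; for odd $l\ge3$, use $\sum_{r=1}^nf_{i+2r}=t/2-f_i$. As $\delta f_i$ is divisible by $h$, the linear forms agree. Therefore $\delta$ preserves $\A_0$.

Now set $\alpha_i=h$ in $\delta s_i(\varphi)=s_i\delta(\varphi)$, for $\varphi\in\A_0$. We get $\delta(f_i\varphi f_i^{-1})=f_i\delta(\varphi)f_i^{-1}$, so $\gamma_i=f_i^{-1}\delta f_i$ is central. For $l\ge2$, the relation $[f_i,f_{i+1}]=h$ gives $\gamma_{i+1}=-\gamma_i$. This forces $\gamma_i=0$ if $l$ is even. If $l$ is odd, apply $\delta$ to $f_0+f_2+\dots+f_{l-1}=t/2$ to reach the same conclusion. For $l=1$, the commutation relations give $2\gamma_0+\gamma_1=\gamma_0+2\gamma_1=0$. Thus $\delta=0$.
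\end{proof}

\subsection{Principal systems of other types}

Let $\g$ be any untwisted affine algebra with its principal gradation, and let $\fs$ be the principal Heisenberg subalgebra. Let $m>1$ be prime to the Coxeter number. Then $\fs_{-m}$ contains regular elements, and we take one as the leading term of $\Lambda$. All $m_\beta$ equal $m$, $\fl_0=0$, and $\dim\g_n^m=l$ for every $n$. Theorems \ref{main1} and \ref{main2} give a system with $N=l(m-1)/2$ degrees of freedom and one commuting flow for each exponent $j\le m$, counted with multiplicity. For $E_8^{(1)}$ and $m=7$ there are $24$ degrees of freedom.

For $j<m$ the quantum equations keep the Lax form literally. Indeed, every basis vector of $\fb_-$ other than $K$ then has weight greater than $j$. So, apart from a multiple of $K^2$, both $D_\xi$ and $D'_\xi$ have degree at most one in $\fb_-$. Formula \eqref{qlaxf} becomes
\[
\partial_\xi L(x)=\sum_yL([x,y])\,B_y\qquad(x\in\n),
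\]
where $y$ runs over a basis of $\fb_-$ and $B_y\in\A_0$. Here $L(x)=\hat x$ on $\n$, and $L=\lambda$ on $\fb_-$. Compared with \eqref{lax}, the coefficients of $L$ stand to the left of those of $B$, and $\alpha_i$ is replaced by $\alpha_i-h$.

\appendix
\section{Appendix: The trace cocycle}

The following is a form of a classical computation (see \cite{KP}). We include the proof to fix the constant.

\begin{lemma}\label{trace}
There is a unique linear form $\rho$ on $\g$ satisfying \eqref{rho}, and it vanishes on $\g_n$ for $n\ne0$.
\end{lemma}

\begin{proof}
Uniqueness follows from $\g=[\g,\g]$. Let $\Pi_0$ be the projection to $\n$ along $\fb_-$. The operators $[\Pi_0,\ad x]$ have finite rank. Define $\rho_0$ by $\rho_0(\alpha_i^\vee)=1$ and $\rho_0(\n)=\rho_0(\n_-)=0$, and put
\[
\gamma(x,y)=\tr\bigl([\Pi_0,\ad x]\ad y\bigr)-2\rho_0([x,y]).
\]
The Jacobi identity and the cyclicity of the trace give
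\[
\gamma([x,x'],y)=\gamma(x,[x',y])-\gamma(x',[x,y]).
\]
So the $x$ with $\gamma(x,\g)=0$ form a subalgebra.

By the root grading, $\gamma(E_i,\,\cdot\,)$ vanishes on $\fh$ and on all root spaces except possibly $\C F_i$. The operator $[\Pi_0,\ad E_i]$ equals $\ad E_i$ on $\fh$ and is zero on $\n\oplus\n_-$. Thus $[\Pi_0,\ad E_i]\ad F_i$ has image in $\C E_i$ and sends $E_i$ to $2E_i$. Hence $\gamma(E_i,F_i)=0$. The form $\gamma$ is alternating, so $\gamma(F_i,E_i)=0$ as well. The subalgebra therefore contains all $E_i$ and $F_i$, and $\gamma=0$.

Finally, $\Pi-\Pi_0$ has finite rank and preserves degrees, and
\[
\tr\bigl([\Pi-\Pi_0,\ad x]\ad y\bigr)=\tr\bigl((\Pi-\Pi_0)\ad[x,y]\bigr).
\]
So $\rho(x)=\rho_0(x)+\frac12\tr((\Pi-\Pi_0)\ad x)$ has the required properties.
\end{proof}

\end{document}
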